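\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sm}{\setminus}
\newcommand{\lpopt}{\mathit{OPT}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\unc}{\mathsf{unc}}
\newcommand{\round}{\ensuremath{\mathsf{Round}}\xspace}
\newcommand{\lbksro}{\ensuremath{\mathsf{LB}k\mathsf{SRO}}\xspace}
\newcommand{\lbksr}{\ensuremath{\mathsf{LB}k\mathsf{SR}}\xspace}

\title{A Simple $(3+\e)$-Approximation for Min-Sum-of-Radii Clustering\\
with Lower Bounds and Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

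\begin{abstract}
We study {\em lower-bounded min-sum-of-radii with outliers} (\lbksro). Given facilities
and clients in a metric space, the task is to open at most $k$ facilities and assign all
but at most $m$ clients to them, so that each open facility $i$ receives at least $L_i$
clients and the sum of the cluster radii is as small as possible. Ahmadian and Swamy proved
an approximation factor of $12.365+\e$, and of $3.83+\e$ when $m=0$. Buchem, Ettmayr,
Rosado and Wiese lowered both factors to $3.5+\e$. These proofs are primal-dual and rest on
finding a suitable Lagrange multiplier.

We give a short, self-contained proof of a stronger statement: \lbksro has a deterministic
$(3+\e)$-approximation algorithm with running time $n^{O(1/\e)}$. The algorithm rounds the
natural LP directly, and neither the algorithm nor its analysis uses duality. It repeats
one local move, which either opens a ball that is nearly as large as every ball it meets,
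or discards that ball and scales up the balls it meets.
\end{abstract}

\section{Introduction}
The min-sum-of-radii objective measures a clustering by adding up the radii of its
clusters~\cite{DMRTW,CP}. Two side conditions often accompany it. {\em Lower bounds} on
cluster sizes arise when each point must be hidden in a large enough group~\cite{Agg}, or
when a facility is worth opening only above some level of demand. {\em Outliers} keep a few
remote points from dictating the solution.

Formally, we are given facilities $\F$ and clients $\D$ in a metric space with distances
$c(\cdot,\cdot)$, a lower bound $L_i$ for each $i\in\F$, and integers $k,m\geq 0$. A
solution consists of a set $S\subseteq\F$ and a map $\sigma:\D\to S\cup\{\out\}$. It is
feasible if $|S|\leq k$, $|\sigma^{-1}(\out)|\leq m$, and $|\sigma^{-1}(i)|\geq L_i$ for
every $i\in S$. Its cost is $\sum_{i\in S}\max_{j\in\sigma^{-1}(i)}c(i,j)$, where an empty
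cluster costs $0$. Following~\cite{AS}, we call the problem of minimizing this cost \lbksro,
and write \lbksr for the case $m=0$. Let $n=|\F|+|\D|$.

\paragraph{Our contributions.}
The main theorem of Ahmadian and Swamy~\cite[Theorem 2.8]{AS} is that \lbksro can be
approximated within a factor of $12.365+O(\e)$ in time $n^{O(1/\e)}$. For \lbksr they obtain
$3.83+O(\e)$~\cite[Theorem 2.7]{AS}. We prove that a factor of $3+\e$ is achievable for
\lbksro in time $n^{O(1/\e)}$ (Theorem~\ref{main}). This implies both results. It also
improves the factor $3.5+\e$ of Buchem et al.~\cite{BERW}, which is the best we know of with
lower bounds, whether or not outliers are allowed. The only external fact we use is that an
optimal vertex of a linear program can be computed in polynomial time. The $k$-supplier
results of~\cite{AS} concern a different objective and are not treated here.

\paragraph{Our techniques.}
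The earlier proofs move the constraint $|S|\leq k$ into the objective, and most of their
work goes into restoring it. In~\cite{AS} this takes a binary search for the multiplier, a
continuity lemma for dual ascent, and two procedures for combining a pair of solutions.
In~\cite{BERW} the outlier case takes a search over the breakpoints of dual ascent, further
steps that impose structure on an ordered family of tight balls, and a lemma on covering a
connected family by one ball.

We keep the constraint throughout. After guessing the largest balls of an optimal solution,
we solve an LP over balls of some small radius $R$ or less, and round it using three
observations.
\begin{enumerate}[(a), itemsep=0.3ex, topsep=0.5ex]
\item Call a ball in the support a {\em leader} if no support ball meeting it is more than
$1+\e/2$ times larger. Let a leader have weight $q$. With probability $q$, open it, stretch
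it by a factor of $3+\e$, and delete the balls it meets. Otherwise delete it and divide the
weights of the balls it meets by $1-q$. In expectation this increases neither the total
unstretched radius, nor the number of balls, nor the number of uncovered clients.

\item Choices at distant leaders do not interact. With three such leaders, these three
expectations are affine functions of three probabilities. We can therefore make one
probability $0$ or $1$ without increasing any of the expectations.

\item From any support ball, one reaches a leader within distance $O(R/\e)$ by moving to
larger and larger balls. So when (b) can no longer be applied, everything that is still
fractional lies in two regions of radius $O(R/\e)$, and one cluster per region suffices.
\end{enumerate}
The opened balls are pairwise disjoint, which takes care of the lower bounds.

\paragraph{Related work.}
Without lower bounds or outliers, Charikar and Panigrahy~\cite{CP} obtained a factor of
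$3.504$ through the Lagrangian method of Jain and Vazirani~\cite{JV}. Friggstad and
Jamshidian~\cite{FJ} improved this to $3.389$; they round LP solutions, but still for the
Lagrangian relaxation. Buchem et al.~\cite{BERW} reached $3+\e$, also with outliers, when
there are no lower bounds. The basic problem has approximation schemes that run in
quasi-polynomial time~\cite{GKKPV} or in time exponential in $k$~\cite{GGY}.

Several of our ingredients are borrowed. The LP over balls, the guessing of the largest
balls, and the tripling of a ball to cover the smaller balls it meets come from~\cite{CP}.
Encoding lower bounds in the set of allowed balls, and absorbing a guessed ball for twice
its radius, come from~\cite{AS}; our Lemma~\ref{translate} is a variant of their Lemma~2.1.
Dividing by $1-q$ is the usual way of conditioning on an item not being chosen.
Observation~(b) is in the spirit of pipage and dependent rounding~\cite{AgS,GKPS}. Two
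leftover fractional variables also occur in~\cite{AS} and in the $k$-median-with-outliers
algorithm of Krishnaswamy, Li and Sandeep~\cite{KLS}, whose analysis likewise follows chains
of geometrically changing radii. To our knowledge, the rounding scheme formed by (a)--(c)
is new.

\section{Minimizing the sum of radii under lower bounds and outliers}
We assume that the instance is feasible, that $\F$ and $\D$ are nonempty, and that
$0<\e\leq 1$ is rational. Let $O^*$ be the optimal cost.

A {\em ball} $B$ is given by a center $i_B\in\F$ and a radius $r_B$ that equals $c(i_B,j)$
for some client $j$. We also write $B$ for the nonempty set
$\{j\in\D:c(i_B,j)\leq r_B\}$. Let $\cL$ be the set of balls $B$ with $|B|\geq L_{i_B}$, so
$|\cL|\leq n^2$. For $G\subseteq\cL$, put $r(G)=\sum_{B\in G}r_B$. Two balls {\em meet} if
they share a client. If $B$ and $C$ meet, the triangle inequality gives
\begin{equation}\label{tri}
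c(i_B,i_C)\leq r_B+r_C,\qquad\text{and}\qquad
c(i_B,j)\leq r_B+2r_C\quad\text{for all }j\in C.
\end{equation}

A {\em packing} $(K,\rho)$ is a set $K\subseteq\cL$ of pairwise disjoint balls, together with
a {\em reach} $\rho_B\geq r_B$ for each $B\in K$. It {\em serves} a client $j$ if
$c(i_B,j)\leq\rho_B$ for some $B\in K$. Put $\rho(K)=\sum_{B\in K}\rho_B$. The next lemma
turns a packing and a set of guessed balls into a solution.

\begin{lemma}\label{translate}
Let $G\subseteq\cL$, and let $(K,\rho)$ be a packing with $|K|+|G|\leq k$. Suppose that at
most $m$ clients are neither served by the packing nor contained in a ball of $G$. Then a
feasible solution of cost at most $\rho(K)+2r(G)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Take the balls $C\in G$ one at a time. If $C$ meets some $B\in K$, increase $\rho_B$ by
$2r_C$. Otherwise add $C$ to $K$ with reach $r_C$. By \eqref{tri}, the clients of $C$ are
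served in both cases. We end with a packing of at most $k$ balls that serves all but at most
$m$ clients, and its total reach has grown by at most $2r(G)$.

Open the centers of these balls; they are distinct, since concentric balls meet. For each
$B\in K$, assign all clients of $B$ to $i_B$. This is possible because the balls are
disjoint, and it meets the lower bounds because $K\subseteq\cL$. Assign every other served
client $j$ to some $i_B$ with $c(i_B,j)\leq\rho_B$, and let the rest be outliers. The cluster
of $i_B$ has radius at most $\rho_B$.
\end{proof}

\subsection{Approximation algorithm for \lbksro}

\begin{theorem}\label{main}
For every $\e>0$, there is a deterministic algorithm that finds a feasible \lbksro-solution
of cost at most $(3+\e)O^*$ in time $n^{O(1/\e)}$.
\end{theorem}

Guessing will leave us with a set $\D'\subseteq\D$ of clients, an integer $k'\geq 0$, and a
set $\cL'\subseteq\cL$ of balls of radius at most $R$. Balls remain subsets of the whole of
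$\D$; in particular, they may meet outside $\D'$. Write $y(j)=\sum_{B\in\cL':j\in B}y_B$, and
let $\lpopt$ be the optimal value of the following LP.
\begin{equation}\tag{P}\label{lp}
\begin{aligned}
\min\quad & \sum_{B\in\cL'}r_By_B\\
\text{s.t.}\quad & y(j)+w_j\geq 1\quad\forall j\in\D',\qquad
\sum_{B\in\cL'}y_B\leq k',\qquad \sum_{j\in\D'}w_j\leq m,\\
& 0\leq y\leq 1,\qquad w\geq 0.
\end{aligned}
\end{equation}

\paragraph{States.}
The rounding procedure maintains a {\em state} $s=(A,y)$, where $A\subseteq\cL'$ is the set
of opened balls and $y\in[0,1]^{\cL'}$ is a vector of {\em weights}. A ball is {\em live} if
its weight is positive. The balls of $A$ are required to be disjoint from one another and
from all live balls. Let
\[
U=\{j\in\D':\ c(i_B,j)>(3+\e)r_B\text{ for all }B\in A\}
\]
be the set of clients still to be served. We track the vector
$\Phi(s)=\bigl(\rad(s),\num(s),\unc(s)\bigr)$, where
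\[
\rad(s)=r(A)+\sum_{B}r_By_B,\qquad
\num(s)=|A|+\sum_{B}y_B,\qquad
\unc(s)=\sum_{j\in U}\max\{0,1-y(j)\}.
\]
The {\em deficit} of a client is its term in the last sum, or $0$ if it is not in $U$.
Vectors are compared coordinate by coordinate.

\paragraph{Moves.}
The {\em neighbors} of a live ball $B$ are the other live balls that meet it. We call $B$ a
{\em leader} if $r_C\leq(1+\e/2)r_B$ for every neighbor $C$. There are two moves at a leader
$B$ of weight $q$.
\begin{itemize}[itemsep=0.3ex, topsep=0.5ex]
\item {\em Opening} $B$ adds $B$ to $A$ and sets the weights of $B$ and its neighbors to $0$.
\item {\em Closing} $B$ sets $y_B$ to $0$. If $q<1$, it also replaces the weight of each
neighbor $C$ by $\min\{1,\,y_C/(1-q)\}$, rounded down to a multiple of $n^{-6}$.
\end{itemize}
The rounding only serves to keep the numbers short. No move creates a live ball, so both
moves produce a state. By \eqref{tri}, after $B$ is opened, no client of $B$ or of one of its
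former neighbors is in $U$.

Let $\Delta^1_B$ and $\Delta^0_B$ be the changes in $\Phi$ caused by opening and by closing
$B$ in the current state $s$. Call two balls {\em far} if their centers are more than $8R$
apart. For a set $P$ of pairwise far leaders and $p\in[0,1]^P$, define the affine function
\[
\Psi(p)=\Phi(s)+\sum_{B\in P}\bigl(p_B\Delta^1_B+(1-p_B)\Delta^0_B\bigr),
\]
and denote its coordinates by $\Psi_\rad,\Psi_\num,\Psi_\unc$.

\bigskip\hrule\medskip
\noindent{\bf Algorithm 1.}
\begin{enumerate}[label=A\arabic*., itemsep=0.3ex, topsep=0.5ex]
\item Let $t=\lceil 34/\e\rceil$. Do the following for every $G\subseteq\cL$ with
$|G|\leq\min\{t,k\}$.
\begin{enumerate}[label*=\arabic*., itemsep=0ex, topsep=0ex]
\item Let $R=\min_{B\in G}r_B$ if $|G|=t$, and $R=0$ otherwise. Let
$\D'=\D\sm\bigcup_{B\in G}B$, $\cL'=\{B\in\cL:r_B\leq R\}$, and $k'=k-|G|$.
\item If \eqref{lp} is feasible, call \round to get a packing, and apply
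Lemma~\ref{translate} to this packing and $G$.
\end{enumerate}
\item Output the cheapest solution found.
\end{enumerate}

\noindent{\bf Algorithm \round.}
\begin{enumerate}[label=B\arabic*., itemsep=0.3ex, topsep=0.5ex]
\item Take $y$ from an optimal vertex of \eqref{lp}, and set $A=P=\emptyset$.

\item While some leader is far from every ball of $P$, perform the following iteration.
\begin{enumerate}[label*=\arabic*., itemsep=0ex, topsep=0ex]
\item Add such a leader to $P$.
\item If now $|P|=3$, compute an optimal vertex $p$ of
\begin{equation}\tag{Q}\label{small}
\min\bigl\{\Psi_\unc(p):\ \Psi_\rad(p)\leq\lpopt,\ \ \Psi_\num(p)\leq k',\ \
p\in[0,1]^P\bigr\}.
\end{equation}
Choose $B\in P$ with $p_B\in\{0,1\}$. Open $B$ if $p_B=1$, close it if $p_B=0$, and remove it
from $P$.
\end{enumerate}

\item For $B\in P$, let $H_B=\{j\in U:c(i_B,j)\leq 17R/\e\}$. Let $T$ consist of the
$\min\{|P|,\,k'-|A|\}$ balls of $P$ with the largest $|H_B|$. Return $K=A\cup T$, with
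$\rho_B=(3+\e)r_B$ for $B\in A$ and $\rho_B=17R/\e$ for $B\in T$.
\end{enumerate}
\hrule

\paragraph{Analysis.}
Theorem~\ref{main} will follow quickly from the guarantee below.

\begin{theorem}\label{rounding}
If \eqref{lp} is feasible, then \round runs in polynomial time and returns a packing
$(K,\rho)$ that serves all but at most $m$ clients of $\D'$ and satisfies $|K|\leq k'$ and
$\rho(K)\leq(3+\e)\lpopt+34R/\e$.
\end{theorem}

Lemmas~\ref{move} and~\ref{local} show that moves are harmless on average and that distant
moves do not interact. Together they give the invariant of the loop (Lemma~\ref{invariant}).
Lemma~\ref{walk} locates the balls that are live when the loop ends.

\begin{lemma}\label{move}
If $B$ is a leader of weight $q$, then $q\Delta^1_B+(1-q)\Delta^0_B\leq(0,0,n^{-3})$.
\end{lemma}

\begin{proof}
Open $B$ with probability $q$ and close it otherwise. Then $B$ loses its weight $q$ and
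enters $A$ with probability $q$. Each neighbor $C$ has expected new weight at most $y_C$, and
all other weights stay the same. So $\rad$ and $\num$ do not increase in expectation.

For $\unc$, first ignore the rounding. We show that the deficit of a client $j\in U$ does not
increase in expectation. If $j$ lies neither in $B$ nor in a neighbor, then $y(j)$ does not
change and the claim is clear. Otherwise opening $B$ removes $j$ from $U$, so the expected
deficit is $(1-q)d$, where $d$ is the deficit after closing. We may assume $q<1$ and $d>0$.
Among the balls containing $j$, let $a$ be the total weight before the move of the neighbors
of $B$, and let $b$ be that of the balls other than $B$ and its neighbors. As $d>0$, no ball
containing $j$ has its weight capped at $1$. Hence $d=1-b-a/(1-q)$, which implies $b<1$ and
\[
(1-q)d=(1-q)(1-b)-a.
\]
If $j\in B$, then $b=0$, and the right-hand side is $1-q-a=1-y(j)$. If $j\notin B$, it is at
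most $1-b-a=1-y(j)$. This proves the claim.

Finally, the rounding lowers at most $n^2$ weights by at most $n^{-6}$ each. So it raises
each of at most $n$ deficits by at most $n^{-4}$.
\end{proof}

Define the {\em zone} of $B\in\cL'$ to be $Z_B=\{j\in\D:c(i_B,j)\leq 4R\}$. By \eqref{tri},
it contains $B$ and every ball of $\cL'$ that meets $B$. It also contains every client that
leaves $U$ when $B$ is opened, since $(3+\e)r_B\leq 4R$. Far balls have disjoint zones.

\begin{lemma}\label{local}
Let $B$ and $C$ be far leaders. After a move at $C$, the ball $B$ is still a leader, and
$\Delta^0_B$ and $\Delta^1_B$ are unchanged.
\end{lemma}

\begin{proof}
A move at $C$ changes weights only of balls contained in $Z_C$, and changes $U$ only within
$Z_C$. Similarly, a move at $B$ changes deficits only within $Z_B$. So the vectors
$\Delta^0_B,\Delta^1_B$, and whether $B$ is a leader, are determined by $U\cap Z_B$ and the
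weights of the balls that intersect $Z_B$. Since $Z_B\cap Z_C=\emptyset$, the move at $C$
affects none of these.
\end{proof}

\begin{lemma}\label{invariant}
Step B2 is well defined and has at most $n^2$ iterations. After $\ell$ iterations, $P$
consists of at most two pairwise far leaders, and some $p\in[0,1]^P$ satisfies
$\Psi(p)\leq(\lpopt,\ k',\ m+\ell n^{-3})$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ we have $\Psi=\Phi(s)\leq(\lpopt,k',m)$ by the choice
of $y$. When step B2.1 adds a leader $B$, extend $p$ by $p_B=y_B$. Lemma~\ref{move} shows that
the bound then holds with $\ell+1$ in place of $\ell$.

Suppose that now $|P|=3$. The extended vector is feasible for \eqref{small}, so an optimal
vertex exists and obeys the same bound; call it $p$. At least three constraints of
\eqref{small} are tight at $p$, and only two constraints are not bounds on a variable. So
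$p_B\in\{0,1\}$ for some $B\in P$. The move at $B$ adds $\Delta^{p_B}_B$ to $\Phi(s)$, and this
is exactly the term of $\Psi(p)$ that disappears when $B$ leaves $P$. By Lemma~\ref{local}, the
other two balls remain leaders and their terms are unchanged. So the bound still holds for
the remaining coordinates of $p$.

A ball in $P$ is not far from itself, and a ball that leaves $P$ is never live again. Thus
each ball is added to $P$ at most once, and there are at most $|\cL'|\leq n^2$ iterations.
\end{proof}

\begin{lemma}\label{walk}
When step B2 ends, for every live ball $C$ there is a ball $B\in P$ with
$Z_C\cap U\subseteq H_B$.
\end{lemma}

\begin{proof}
A live ball of radius $r$ that is not a leader has a neighbor of radius $r'>(1+\e/2)r$. Then
$r\leq(2/\e)(r'-r)$, so the distance between the two centers is at most
\[
r+r'=2r+(r'-r)\leq(1+4/\e)(r'-r).
\]
Start at $C$ and pass to such a neighbor for as long as possible. The radii increase
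strictly, so we arrive at a leader. The distances telescope, so its center is within
$(1+4/\e)R$ of $i_C$. Since the loop has ended, that center is within $8R$ of $i_B$ for some
$B\in P$. Hence every client of $Z_C$ is within $4R+(1+4/\e)R+8R\leq 17R/\e$ of $i_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rounding}]
Every weight is a coordinate of the vertex found in step B1 or a multiple of $n^{-6}$ in
$[0,1]$. So all the LPs have polynomial size, and by Lemma~\ref{invariant} the running time is
polynomial.

From now on, $s=(A,y)$, $U$ and $P$ refer to the end of step B2, and $p$ is the vector given
by Lemma~\ref{invariant}. Obtain a random state $s'=(A',y')$ from $s$ by opening each $B\in P$
with probability $p_B$ and closing it otherwise. By Lemma~\ref{local},
$\mathbb E[\Phi(s')]=\Psi(p)$. Since $n^2\cdot n^{-3}<1$, we get
\begin{equation}\label{expect}
\mathbb E[\rad(s')]\leq\lpopt,\qquad \mathbb E[\num(s')]\leq k',\qquad
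\mathbb E[\unc(s')]<m+1.
\end{equation}
As $A\subseteq A'$, it follows that $r(A)\leq\lpopt$ and $|A|\leq k'$. So $T$ is well defined,
$|K|\leq k'$, and $\rho(K)\leq(3+\e)\lpopt+2\cdot 17R/\e$. The balls of $T$ are live and
pairwise far, so they are disjoint from the balls of $A$ and from one another. Thus
$(K,\rho)$ is a packing.

It remains to count the unserved clients of $\D'$. They form the set
$W=U\sm\bigcup_{B\in T}H_B$. Put $x_C=1$ for $C\in A'\sm A$, and $x_C=y'_C$ for all other
$C\in\cL'$. Then $\sum_Cx_C=\num(s')-|A|$, and $x_C>0$ only if $C$ is live in $s$. For every
$j\in U$,
\begin{equation}\label{deficit}
(\text{deficit of $j$ in $s'$})\ \geq\ 1-\sum_{C:\,j\in Z_C}x_C.
\end{equation}
Indeed, either $j$ lies in the zone of a ball of $A'\sm A$, and the right-hand side is at most
$0$, or the deficit of $j$ is at least $1-y'(j)$, and every ball containing $j$ has $j$ in its
zone.

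Suppose first that $T=P$. By Lemma~\ref{walk}, no client of $W$ lies in the zone of a ball
that is live in $s$. So \eqref{deficit} gives $\unc(s')\geq|W|$ in every outcome, and
$|W|<m+1$ by \eqref{expect}.

Otherwise $|T|=k'-|A|<|P|\leq 2$. Let $h=\max_{B\in P}|H_B|$. As $|T|\leq 1$, the choice of
$T$ gives $|W|=|U|-h(k'-|A|)$. By Lemma~\ref{walk}, $|Z_C\cap U|\leq h$ whenever $x_C>0$.
Summing \eqref{deficit} over $j\in U$ therefore yields
\[
\unc(s')\geq|U|-h\sum_Cx_C=|U|-h\bigl(\num(s')-|A|\bigr).
\]
Taking expectations and using \eqref{expect}, we get $m+1>|U|-h(k'-|A|)=|W|$. In both cases
$|W|\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Algorithm 1 tries $n^{O(1/\e)}$ sets $G$ and spends polynomial time on each. By
Theorem~\ref{rounding} and Lemma~\ref{translate}, every solution it constructs is feasible.

The nonempty clusters of an optimal solution define a set $O\subseteq\cL$ of at most $k$
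balls that has $r(O)=O^*$ and covers all but at most $m$ clients. Consider the guess $G$ that
consists of the $\min\{t,|O|\}$ largest balls of $O$. Then $O\sm G\subseteq\cL'$, and the
indicator vector of $O\sm G$ extends to a feasible solution of \eqref{lp}. So
$\lpopt\leq O^*-r(G)$. The definition of $R$ gives $34R/\e\leq tR\leq r(G)$. Hence the
solution for this guess costs at most
\[
(3+\e)\lpopt+34R/\e+2r(G)\ \leq\ (3+\e)\bigl(O^*-r(G)\bigr)+3r(G)\ \leq\ (3+\e)O^*.
\qedhere
\]
\end{proof}

\paragraph{Generalized lower bounds.}
In the model of~\cite{BERW}, each facility has a family of allowed client sets that is closed
under taking supersets. Provided membership can be tested in polynomial time,
Theorem~\ref{main} holds there with the same proof. Let $\cL$ consist of the balls that are
allowed for their centers. The ball of a nonempty optimal cluster contains that cluster and
so lies in $\cL$, and every cluster built in Lemma~\ref{translate} contains a ball of $\cL$
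with the same center.

\end{document}
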